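\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SP}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Par}{\boldsymbol{\mathcal{M}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A distribution-valued functional equation\\ with arbitrary reinforcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the boundary data for which the functional equation of a Randomly Reinforced Urn can be solved, for arbitrary nonzero reinforcement distributions on $[0,\infty)$ and any finite number of colors. Three cases occur: all continuous data, an explicit linear-fractional family, or constants only. The problem is well-posed if and only if the reinforcements have the same finite mean and the differences of their truncated $k\log k$ moments converge. Aletti, May and Secchi had proved well-posedness for two colors with bounded reinforcements. We also find exactly when solutions converge as the reinforcements vary, and we characterize diffuse solutions without assuming that the datum is monotonic.
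\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:two}
x\int(\G(x,y)-\G(x+k,y))\,\mu_1(dk)+y\int(\G(x,y)-\G(x,y+k))\,\mu_2(dk)=0
\end{equation}
and its analogue in higher dimension. The \emph{parameters} $\mu_1,\mu_2$ are probability distributions on $[0,\infty)$, different from $\delta_0$. The unknown $\G$ assigns a probability distribution on $[0,1]$ to each point of $[0,\infty)^2\setminus\{(0,0)\}$. One prescribes a continuous \emph{boundary datum} $\varphi:[0,1]\to\calP([0,1])$ and asks that $\G(x,y)$ approach $\varphi(x/(x+y))$ as $x+y\to\infty$.

Aletti, May and Secchi treated the case $\mu_1=\mu_2$, $\varphi(t)=\delta_t$ in \cite{AMS07}. In \cite{AMS12} they proved that the problem is well-posed whenever $\mu_1$ and $\mu_2$ have bounded support and the same mean. We show that it is well-posed \emph{if and only if} the means are equal and finite and
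\begin{equation}\label{eq:introcond}
\lim_{T\to\infty}\int k\log(k\wedge T)\,(\mu_1-\mu_2)(dk)\quad\text{exists in }\R .
\end{equation}
We also settle the problem for all remaining parameters. If both means are infinite and the tails satisfy an explicit balance condition, a solution exists exactly for the data
\[
\varphi(t)=\frac{\rho_1t\,\varphi(1)+\rho_2(1-t)\,\varphi(0)}{\rho_1t+\rho_2(1-t)},
\]
where the weights $\rho_1,\rho_2$ are determined by the parameters. In every other case a solution exists only for constant data.

Equation \eqref{eq:two} says that $\G$ is harmonic for a Randomly Reinforced Urn (\emph{RRU}), in which each draw of color $i$ adds a $\mu_i$-distributed amount of that color. The closest results we know for unbounded reinforcements concern the urn rather than the boundary problem. Athreya \cite{Ath69} and Zhang, Hu, Cheung and Chan \cite{ZHCC} used the branching process embedding of \cite{AK} to find the limit composition when all the moments $\int k\log k\,\mu_i(dk)$ are finite. The latter authors also proved a partial converse: if the means are finite, every color grows like a power of the number of draws, and one of these moments is finite, then all of them are. Janson \cite{Jan} proves almost sure convergence for triangular urns with moments of order $p>1$, and shows by an example that his conclusions can fail without the $k\log k$ moment. Condition \eqref{eq:introcond} allows both moments to be infinite. Together with equality of the finite means, it turns out to be the exact condition for the urn proportions to have a limit in which all colors are present (Corollary~\ref{cor:urn}).

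We use the same embedding, together with Grey's continuous-state form \cite{Grey} of the Seneta--Heyde norming \cite{Sen,Hey}. For a single branching mechanism with infinite mean, it is known that one ancestor eventually dominates the population; see Duquesne and Labb\'e \cite{DL} and Foucart and Ma \cite{FM}. Our task is to compare different mechanisms, uniformly as the initial composition tends to infinity. We obtain existence from a family of explicit solutions, and necessity from the scaling limits of an arbitrary solution.

Section~\ref{sec:main} formulates the problem and states three theorems. Section~\ref{sec:exist} constructs solutions. Section~\ref{sec:solution} shows that there are no others and studies their dependence on the parameters. Diffuse solutions are the subject of Section~\ref{sec:diffuse}, and Section~\ref{sec:examples} contains examples. The Appendix collects the auxiliary lemmas.

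\section{The problem and the main results}\label{sec:main}

\subsection{Spaces of distributions and boundary data}

Let $K$ be a compact metric space with at least two points. The set $\calP(K)$ of probability distributions on $K$ is compact under the Wasserstein distance
\[
d_W(\xi,\xi')=\sup\Big\{\int f\,d\xi-\int f\,d\xi' : f\text{ is $1$-Lipschitz}\Big\},
\]
which induces the weak topology.

Fix the number of colors $d\ge2$. Let $\SP=[0,\infty)^d\setminus\{0\}$ and $\SP^\circ=(0,\infty)^d$. For $x\in\SP$ write $|x|=\sum_ix_i$ and $[x]=x/|x|$. Let $\Delta=\{z\in\SP:|z|=1\}$, with vertices $e_1,\dots,e_d$, and let $\Delta^\circ=\Delta\cap\SP^\circ$. For $b\in\R^d$ we write $e^bz=(e^{b_i}z_i)_i$. A boundary datum is a continuous map $\varphi:\Delta\to\calP(K)$.

\subsection{The sets $\Par$, $\Par_1$ and $\Par_\infty$ of parameters}

Let $\Par$ be the set of all $d$-tuples $\mu=(\mu_1,\dots,\mu_d)$ of probability distributions on $[0,\infty)$, none equal to $\delta_0$. Let $m_i\in(0,\infty]$ be the mean of $\mu_i$, and for $s>0$ put
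\[
\psi_i(s)=\int(1-e^{-sk})\,\mu_i(dk),\qquad q_i(s)=\frac{s}{\psi_i(s)},\qquad F_i(s)=\int_1^s\frac{dr}{\psi_i(r)} .
\]
The function $\psi_i$ is increasing and concave, with $\psi_i(0+)=0$ and $0<\psi_i\le1$. Hence $q_i$ is nondecreasing, $q_i(0+)=1/m_i$, and $q_i(as)\le aq_i(s)$ for $a\ge1$. Also, $F_i$ is a concave increasing bijection from $(0,\infty)$ onto $(F_i(0),\infty)$, where $F_i(0)\in[-\infty,0)$, and
\begin{equation}\label{eq:Fq}
q_i(s)\log\frac{s'}{s}\le F_i(s')-F_i(s)\le q_i(s')\log\frac{s'}{s}\qquad(0<s\le s').
\end{equation}
It follows that $F_i(s)/\log s\to1/m_i$ as $s\to0$. If $m_i<\infty$, then $F_i(0)=-\infty$, and for $s_n\to0$ and $a>0$,
\begin{equation}\label{eq:ratio}
s_n'/s_n\to a\quad\Longleftrightarrow\quad F_i(s_n')-F_i(s_n)\to(\log a)/m_i .
\end{equation}

We denote by $\Par_1$ the set of $\mu\in\Par$ such that $m_1=\dots=m_d<\infty$ and, for all $i,j$,
\begin{equation}\label{eq:logmoment}
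\lim_{T\to\infty}\int k\log(k\wedge T)\,(\mu_i-\mu_j)(dk)\quad\text{exists in }\R .
\end{equation}
We say that $\mu$ is \emph{balanced by} $\rho\in\SP^\circ$ if for all $i,j$ there is $c_{ij}\in\R$ with
\begin{equation}\label{eq:balance}
F_i(\rho_is)-F_j(\rho_js)=c_{ij}+o(q_i(s))\qquad\text{as }s\to0 .
\end{equation}
We denote by $\Par_\infty$ the set of $\mu\in\Par$ which are balanced by some $\rho$ and have $m_1=\dots=m_d=\infty$.

\subsection{The boundary problem}

\emph{Given} $\mu\in\Par$ and a boundary datum $\varphi$, \emph{find} a Borel map $\G:\SP\to\calP(K)$ such that
\begin{subequations}\label{eq:problem}
\begin{align}
&\sum_{i=1}^dx_i\int(\G(x)-\G(x+ke_i))\,\mu_i(dk)=0\qquad\text{for all }x\in\SP,\label{eq:FE}\\
&d_W(\G(x),\varphi([x]))\to0\qquad\text{as }|x|\to\infty.\label{eq:BC}
\end{align}
\end{subequations}
The problem of \cite{AMS12} is the case $d=2$, $K=[0,1]$, with the further requirements that $\G$ be continuous and equal to $\varphi(e_i)$ on the $i$-th axis. Both turn out to be automatic.

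\subsection{Statement of the results}

The first theorem describes the solvable data for every choice of the parameters.

\begin{theorem}\label{thm:main}
Let $\mu\in\Par$.
\begin{enumerate}
\item If $\mu\in\Par_1$, Problem \eqref{eq:problem} has a solution for every boundary datum.
\item If $\mu\in\Par_\infty$ is balanced by $\rho$, it has a solution if and only if
\[
\varphi(z)=\sum_{i=1}^d\frac{\rho_iz_i}{\ip{\rho}{z}}\,\varphi(e_i)\qquad\text{for all }z\in\Delta .
\]
\item Otherwise it has a solution if and only if $\varphi$ is constant.
\end{enumerate}
Whenever a solution $\G^\varphi_\mu$ exists, it is unique, continuous, and equal to $\varphi(e_i)$ on the $i$-th axis. For any two solvable data,
\begin{equation}\label{eq:isometry}
\sup_{x\in\SP}d_W(\G^{\varphi}_\mu(x),\G^{\varphi'}_\mu(x))=\max_{z\in\Delta}d_W(\varphi(z),\varphi'(z)).
\end{equation}
In particular, the problem is well-posed if and only if $\mu\in\Par_1$.
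\end{theorem}

The proof also yields the following statement about the urn.

\begin{corollary}\label{cor:urn}
Consider an RRU with reinforcement distributions $\mu\in\Par$ and initial composition in $\SP^\circ$. The probability that its vector of proportions converges to a point of $\Delta^\circ$ is $1$ if $\mu\in\Par_1$, and $0$ otherwise.
\end{corollary}

For $\mu\in\Par_1$, let $\omega_\mu$ be the solution with $K=\Delta$ and $\varphi(z)=\delta_z$. Following \cite{AMS12}, we call it the \emph{canonical solution}. As in that paper, it generates all the others:
\begin{equation}\label{eq:mixture}
\G^\varphi_\mu(x)=\int_\Delta\varphi(z)\,\omega_\mu(x)(dz).
\end{equation}

The second theorem identifies the notions of convergence of parameters that correspond to convergence of solutions. For $\mu\in\Par_1$ with common mean $m$, set
\[
\hat\mu_i(dk)=\frac km\,\mu_i(dk),\qquad D_i=m(F_i-F_1).
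\]
By Lemma~\ref{lem:moment}, $D_i$ extends continuously to $0$. A superscript $n$ marks the objects associated with $\mu^n$.

\begin{theorem}\label{thm:param}
Let $\mu$ and $\mu^1,\mu^2,\dots$ belong to $\Par_1$.
\begin{enumerate}
\item $\omega_{\mu^n}(x)\to\omega_\mu(x)$ for every $x\in\SP$ if and only if, for every $i$, $\hat\mu_i^n\to\hat\mu_i$ weakly and $D_i^n(0)\to D_i(0)$.
\item The convergence is uniform on each set $\{|x|\ge\epsilon\}$, $\epsilon>0$, if and only if in addition $D_i^n\to D_i$ uniformly on $[0,1]$ for every $i$.
\end{enumerate}
In either case $\G^\varphi_{\mu^n}\to\G^\varphi_\mu$ in the same sense, for every datum $\varphi$.
\end{theorem}

The third theorem removes the monotonicity assumption from \cite[Theorem~2.3]{AMS12}, and treats all null sets rather than single points. Let $\Phi=\int_\Delta\varphi(z)\,dz$, where $dz$ is the uniform distribution on $\Delta$.

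\begin{theorem}\label{thm:diffuse}
Let $x\in\SP^\circ$.
\begin{enumerate}
\item If $\mu\in\Par_1$, then $\omega_\mu(x)$ has a density which is continuous and strictly positive on $\Delta^\circ$.
\item If $\mu\in\Par$ and $\G$ solves Problem \eqref{eq:problem}, then $\G(x)$ and $\Phi$ have the same null sets. In particular, $\G(x)$ has no atoms if and only if $\Phi$ has none.
\end{enumerate}
\end{theorem}

\section{Existence of solutions: a race between colors}\label{sec:exist}

In this section we reduce the problem to real-valued functions and then construct explicit solutions.

The \emph{RRU} is the Markov chain $(X_n)$ on $\SP$ which, from $x$, selects color $i$ with probability $x_i/|x|$ and moves to $x+ke_i$, with $k$ drawn from $\mu_i$. Put $Z_n=[X_n]$, and for bounded Borel $u:\SP\to\R$ let
\[
Lu(x)=\sum_ix_i\int(u(x+ke_i)-u(x))\,\mu_i(dk).
\]
Let $\A$ be the set of $g\in C(\Delta)$ for which there is a bounded Borel function $u$ with
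\begin{equation}\label{eq:scalar}
Lu=0\ \text{ on }\SP,\qquad u(x)-g([x])\to0\ \text{ as }|x|\to\infty .
\end{equation}
The uniqueness argument in the next lemma is essentially the one in \cite[Remark~4.5]{AMS12}, where it is attributed to a referee.

\begin{lemma}\label{lem:scalar}
For $g\in\A$, the only bounded Borel solution of \eqref{eq:scalar} is
\begin{equation}\label{eq:rep}
u_g(x)=\bE_x\lim_ng(Z_n),
\end{equation}
where the limit exists almost surely. The set $\A$ is a closed subspace of $C(\Delta)$ containing the constants. The map $g\mapsto u_g$ is linear, positive, and isometric for the supremum norms.
\end{lemma}

\begin{proof}
There is $\epsilon>0$ with $\mu_i([\epsilon,\infty))\ge\epsilon$ for all $i$, so $|X_n|\to\infty$ almost surely. If $u$ satisfies \eqref{eq:scalar}, then $u(X_n)$ is a bounded martingale and $u(X_n)-g(Z_n)\to0$. This gives \eqref{eq:rep}, hence linearity, positivity and $\|u_g\|_\infty\le\|g\|_\infty$. The reverse inequality follows from $g(z)=\lim_{r\to\infty}u_g(rz)$. Finally, \eqref{eq:scalar} is preserved under uniform limits, so $\A$ is closed.
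\end{proof}

\begin{lemma}\label{lem:reduction}
Problem \eqref{eq:problem} has a solution if and only if $g_f(z)=\int f\,d\varphi(z)$ belongs to $\A$ for every $f\in C(K)$. The solution is then determined by $\int f\,d\G(x)=u_{g_f}(x)$, and \eqref{eq:isometry} holds.
\end{lemma}

\begin{proof}
The map $\xi\mapsto\int f\,d\xi$ is uniformly continuous on $\calP(K)$. So if $\G$ is a solution, then $x\mapsto\int f\,d\G(x)$ satisfies \eqref{eq:scalar} with $g=g_f$.

Conversely, suppose that all $g_f$ belong to $\A$. Then $f\mapsto u_{g_f}(x)$ is a positive linear functional sending $1$ to $1$, so it defines $\G(x)\in\calP(K)$. The map $\G$ is Borel and satisfies \eqref{eq:FE}. The $1$-Lipschitz functions vanishing at a fixed point of $K$ form a compact subset of $C(K)$. Hence the convergence $u_{g_f}(x)-g_f([x])\to0$ is uniform over them, which is \eqref{eq:BC}. Taking the supremum over the same functions in the isometry of Lemma~\ref{lem:scalar} gives \eqref{eq:isometry}.
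\end{proof}

The balance condition has a meaning in terms of differential equations. For $\rho\in\SP^\circ$, a \emph{$\rho$-curve} is a map $\lambda:(t_0,\infty)\to\SP^\circ$, with $t_0\in[-\infty,\infty)$, such that for all $i,j$
\[
\lambda_i'=\psi_i(\lambda_i),\qquad\lim_{t\downarrow t_0}\lambda_i(t)=0,\qquad\lim_{t\downarrow t_0}\frac{\lambda_i(t)}{\lambda_j(t)}=\frac{\rho_i}{\rho_j}.
\]
The differential equation says that $F_i(\lambda_i(t))-t$ is constant. Thus each $\lambda_i$ is a time shift of $F_i^{-1}$, and an increasing bijection from $(t_0,\infty)$ onto $(0,\infty)$.

\begin{lemma}\label{lem:curve}
A $\rho$-curve exists if and only if $\mu$ is balanced by $\rho$.
\end{lemma}

\begin{proof}
For fixed $a>0$, the ratio $q_i(as)/q_i(s)$ lies between $1$ and $a$. Hence \eqref{eq:Fq} and the monotonicity of $F_i$ show that, as $s\to0$,
\begin{equation}\label{eq:equiv}
s'/(\rho_is)\to1\quad\Longleftrightarrow\quad F_i(s')-F_i(\rho_is)=o(q_i(s)).
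\end{equation}
Given a $\rho$-curve, apply this with $s=\lambda_j(t)/\rho_j$ and $s'=\lambda_i(t)$. Since $F_i(\lambda_i)-F_j(\lambda_j)$ is constant, we obtain \eqref{eq:balance}.

Conversely, \eqref{eq:balance} gives $F_i(0)=F_1(0)+c_{i1}$, where both sides may be $-\infty$. So $\lambda_i(t)=F_i^{-1}(t+c_{i1})$ is defined for $t>t_0=F_1(0)$ and tends to $0$ at $t_0$. For $t=F_1(\rho_1s)$ we have $F_i(\lambda_i(t))-F_i(\rho_is)=o(q_i(s))$. By \eqref{eq:equiv}, $\lambda_i(t)\sim\rho_is$ as $s\to0$.
\end{proof}

\begin{proposition}\label{prop:explicit}
Let $\lambda$ be a $\rho$-curve. Then $g_i^\rho(z)=\rho_iz_i/\ip{\rho}{z}$ belongs to $\A$, and the corresponding solution is the continuous function
\begin{equation}\label{eq:p}
p_i(x)=\int_{t_0}^\infty x_i\,\psi_i(\lambda_i(t))\,e^{-\ip{x}{\lambda(t)}}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_d$ be independent standard exponential variables. Put $\tau_j=\lambda_j^{-1}(E_j/x_j)$, with $\tau_j=\infty$ if $x_j=0$. Then $\PP(\tau_j>t)=e^{-x_j\lambda_j(t)}$, so
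\[
p_i(x)=\PP(\tau_i<\tau_j\text{ for all }j\ne i).
\]
The $\tau_j$ depend continuously on $x$, and almost surely their minimum is finite and attained once. Hence the $p_i$ are continuous and $\sum_ip_i=1$.

Let $N(t,x)$ be the integrand in \eqref{eq:p}. Using $\psi_i'(s)=\int ke^{-sk}\mu_i(dk)$ and $\lambda_j'=\psi_j(\lambda_j)$, we find
\[
LN(t,\cdot)(x)=\Big(\psi_i'(\lambda_i(t))-\sum_jx_j\psi_j(\lambda_j(t))\Big)N(t,x)=\partial_tN(t,x).
\]
Since $N\ge0$ and $p_i\le1$, Fubini's theorem allows us to integrate this identity in $t$. As $N$ vanishes at both ends of $(t_0,\infty)$, we get $Lp_i=0$.

It remains to check the boundary condition. Given $\epsilon>0$, choose $t_1>t_0$ such that $\lambda_j/\rho_j\le(1+\epsilon)\lambda_i/\rho_i$ on $(t_0,t_1]$ for all $i,j$. Let $c=\min_i\lambda_i(t_1)/\rho_i$. The variables $\sigma_j=\lambda_j(\tau_j)/\rho_j$ are independent exponentials with rates $\rho_jx_j$. Suppose that $\min_j\sigma_j\le c$ and $(1+\epsilon)\sigma_i<\sigma_j$ for all $j\ne i$. Then $\tau_i\le t_1$, so for $j\neq i$
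\[
\lambda_j(\tau_i)/\rho_j\le(1+\epsilon)\sigma_i<\sigma_j ,
\]
which means $\tau_i<\tau_j$. Therefore
\[
p_i(x)\ge\frac{g_i^\rho([x])}{1+\epsilon}-e^{-c\ip{\rho}{x}} .
\]
This holds for every $i$, and both the $p_i$ and the $g_i^\rho$ sum to $1$. Hence $p_i(x)-g_i^\rho([x])\to0$ as $|x|\to\infty$.
\end{proof}

\begin{proposition}\label{prop:all}
If $\mu\in\Par_1$, then $\A=C(\Delta)$ and every $u_g$ is continuous.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moment}, $\mu$ is balanced by every $\rho\in\SP^\circ$. So the closed subspace $\{g\in\A:u_g\text{ is continuous}\}$ contains all the functions $z_i/\ip{\rho}{z}$. It also contains their partial derivatives in $\rho$ of all orders, because difference quotients converge uniformly on $\Delta$. At $\rho=(1,\dots,1)$, the derivative with multi-index $\alpha$ is $(-1)^{|\alpha|}|\alpha|!\,z_iz^\alpha$. The subspace thus contains all polynomials, and so it is $C(\Delta)$.
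\end{proof}

\section{The solvable data and the canonical solution}\label{sec:solution}

We now prove Theorem~\ref{thm:main}, Corollary~\ref{cor:urn} and Theorem~\ref{thm:param}, using the embedding of \cite{AK}.

Let $Y_1,\dots,Y_d$ be independent processes with $Y_i(0)=x_i$. Events of color $i$ occur at rate $Y_i(t)$, and each adds an independent $\mu_i$-distributed amount to $Y_i$. Let $\zeta_i$ be the explosion time of $Y_i$, and $\zeta=\min_i\zeta_i$. The event times of $Y=(Y_1,\dots,Y_d)$ increase to $\zeta$, and the states at these times form an \emph{RRU}. So for $g\in\A$,
\begin{equation}\label{eq:repY}
u_g(x)=\bE_x\lim_{t\uparrow\zeta}g([Y(t)]).
\end{equation}
By Lemma~\ref{lem:laplace},
\begin{equation}\label{eq:laplace}
\bE_xe^{-\theta Y_i(t)}=e^{-x_iv_{i,t}(\theta)},\qquad v_{i,t}(\theta)=F_i^{-1}(F_i(\theta)+t)\qquad(\theta>0).
\end{equation}

Call color $i$ \emph{explosive} if $F_i(0)>-\infty$; this forces $m_i=\infty$. Let $x\in\SP^\circ$. By the same lemma, $\zeta_i$ is finite with a continuous distribution if $i$ is explosive, and $\zeta_i=\infty$ otherwise. Thus, if there are explosive colors, exactly one of them explodes at time $\zeta$, the proportions converge to its vertex, and
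\begin{equation}\label{eq:explosive}
u_g(x)=\sum_{i\text{ explosive}}g(e_i)\,\PP_x(\zeta_i=\zeta).
\end{equation}
We shall also use the following observation, obtained by letting $x_j\to\infty$: for $g\in C(\Delta)$,
\begin{equation}\label{eq:obs}
\text{if $g([x])$ does not depend on $x_j$ for $x\in\SP^\circ$, then $g\equiv g(e_j)$.}
\end{equation}

\subsection{Finite means}

\begin{proposition}\label{prop:finite}
If all means are finite and $\A$ contains a nonconstant function $g$, then $\mu\in\Par_1$.
\end{proposition}

\begin{proof}
For $r\ge1$ and $t\ge0$ put
\[
\theta_i(r,t)=F_i^{-1}(F_i(1/r)-t)\in(0,1/r],\qquad b_i(r,t)=\log\frac{\theta_1(r,t)}{\theta_i(r,t)} .
\]
Take any sequences $r_n\to\infty$ and $t_n\ge0$, write $\theta_{i,n}=\theta_i(r_n,t_n)$, and start $Y$ at $r_nz$ with $z\in\Delta^\circ$. For $a>0$, \eqref{eq:ratio} gives
\[
F_i(v_{i,t_n}(a\theta_{i,n}))-F_i(1/r_n)=F_i(a\theta_{i,n})-F_i(\theta_{i,n})\to(\log a)/m_i .
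\]
By \eqref{eq:ratio} again, $r_nv_{i,t_n}(a\theta_{i,n})\to a$. In view of \eqref{eq:laplace}, this means that
\begin{equation}\label{eq:lln}
\theta_{i,n}Y_i(t_n)\to z_i\quad\text{in probability}.
\end{equation}

We claim that $\sup_t\|b(r,t)\|_\infty\to0$ as $r\to\infty$. Suppose not. Since $b(r,t)$ is continuous in $t$ and $b(r,0)=0$, there are $\epsilon>0$, $r_n\to\infty$ and $t_n$ with $\|b(r_n,t_n)\|_\infty=\epsilon$. We may assume that $b(r_n,t_n)\to\beta$, where $\beta_1=0$ and $\beta\ne0$. There is no explosion, so \eqref{eq:repY} and the Markov property give
\[
u_g(r_nz)=\bE_{r_nz}u_g(Y(t_n)).
\]
As $|Y(t_n)|\ge r_n$, the boundary condition and \eqref{eq:lln} yield $g(z)=g([e^\beta z])$ for all $z\in\Delta^\circ$. By iteration,
\[
g([x])=\lim_{l\to\infty}g([e^{l\beta}x])\qquad(x\in\SP^\circ).
\]
The right side does not depend on $x_j$ when $\beta_j<\max_i\beta_i$, and such a $j$ exists. By \eqref{eq:obs}, $g$ is constant. This contradiction proves the claim.

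Writing $\theta_i=\theta_i(r,t)$, we have by \eqref{eq:Fq}
\[
|(F_i-F_1)(\theta_1)-(F_i-F_1)(1/r)|=|F_i(\theta_1)-F_i(\theta_i)|\le q_i(1)\,|b_i(r,t)| .
\]
As $t$ varies, $\theta_1$ covers $(0,1/r]$. So $F_i-F_1$ satisfies the Cauchy criterion at $0$, and Lemma~\ref{lem:moment} gives $\mu\in\Par_1$.
\end{proof}

\subsection{Infinite means}

\begin{proposition}\label{prop:mixed}
If some but not all of the means are infinite, then $\A$ consists of the constants.
\end{proposition}

\begin{proof}
Let $m_j<\infty$, $g\in\A$ and $x\in\SP^\circ$. If there is an explosive color, \eqref{eq:explosive} shows that $u_g(x)$ does not depend on $x_j$. Otherwise $Y_j(t)/|Y(t)|\to0$ in probability by Lemma~\ref{lem:spread}. Then
\[
u_g(x)=\lim_{t\to\infty}\bE_x\,g([Y(t)-Y_j(t)e_j]),
\]
which again does not depend on $x_j$. The same is therefore true of $g([x])=\lim_ru_g(rx)$, and \eqref{eq:obs} applies.
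\end{proof}

\begin{proposition}\label{prop:infinite}
Suppose that all means are infinite. Then every $g\in\A$ is determined by $g(e_1),\dots,g(e_d)$. If $\A$ contains a nonconstant function, then $\mu\in\Par_\infty$.
\end{proposition}

\begin{proof}
(i) \emph{Values at the vertices.} Let $x\in\SP^\circ$. If there is an explosive color, $[Y(t)]$ converges to a vertex. If not, its distance from the set of vertices tends to $0$ in probability, by Lemma~\ref{lem:spread}. So if $g\in\A$ vanishes at the vertices, \eqref{eq:repY} gives $u_g=0$ on $\SP^\circ$, whence $g=0$. This proves the first assertion.

\medskip
(ii) \emph{Two colors.} Let $d=2$, and suppose that some $g\in\A$ has $g(e_1)\ne g(e_2)$. We show that a $\rho$-curve exists for some $\rho$. Normalize so that $g(e_1)=1$ and $g(e_2)=0$. Then $u=u_g$ is not constant on $\SP^\circ$. For a nondecreasing $w:(0,\infty)\to[0,\infty]$ and $x\in\SP^\circ$, put
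\[
P_w(x)=\int_0^\infty x_1e^{-x_1s-x_2w(s)}\,ds .
\]
We first prove that
\begin{equation}\label{eq:uPw}
u=P_w\ \text{ on }\SP^\circ,\qquad w=\lambda_2\circ\lambda_1^{-1},
\end{equation}
where $\lambda_1,\lambda_2$ are positive solutions of $\lambda_i'=\psi_i(\lambda_i)$ on a common interval $(t_0,\infty)$, both tending to $0$ at $t_0$.

If exactly one color were explosive, $u$ would be constant on $\SP^\circ$ by \eqref{eq:explosive}. If both are explosive, then $u(x)=\PP_x(\zeta_1<\zeta_2)$. In that case Lemma~\ref{lem:laplace} gives \eqref{eq:uPw} with $\lambda_i(t)=F_i^{-1}(F_i(0)+t)$ and $t_0=0$.

Suppose now that neither color is explosive. The function $g(z)-z_1$ vanishes at both vertices, so as in (i)
\[
u(x)=\lim_{t\to\infty}\bE_x\frac{Y_1(t)}{Y_1(t)+Y_2(t)}=\lim_{t\to\infty}\PP_x\Big(\frac{E_1}{Y_1(t)}<\frac{E_2}{Y_2(t)}\Big).
\]
Here $E_1,E_2$ are standard exponentials, independent of each other and of $Y$. By \eqref{eq:laplace}, $\PP_x(E_i/Y_i(t)>\theta)=e^{-x_iv_{i,t}(\theta)}$, and $v_{i,t}$ is an increasing bijection of $(0,\infty)$. So the last probability equals $P_{w_t}(x)$, where $w_t=v_{2,t}\circ v_{1,t}^{-1}$. Moreover,
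\begin{equation}\label{eq:wt}
F_2(w_t(s))=F_1(s)+(F_2-F_1)(v_{1,t}^{-1}(s)).
\end{equation}
By Lemma~\ref{lem:helly}, $w_t(s)$ converges in $[0,\infty]$ for some $s$. Since $v_{1,t}^{-1}(s)$ decreases continuously to $0$ as $t\to\infty$, \eqref{eq:wt} shows that $F_2-F_1$ has a limit $c\in[-\infty,\infty]$ at $0$. If $c=\pm\infty$, then $w_t$ tends to $\infty$ everywhere or to $0$ everywhere, and $u$ is constant on $\SP^\circ$. Hence $c$ is finite. Letting $t\to\infty$ in \eqref{eq:wt} gives \eqref{eq:uPw} with $\lambda_1(t)=F_1^{-1}(t)$, $\lambda_2(t)=F_2^{-1}(t+c)$ and $t_0=-\infty$.

We now use the boundary condition. By \eqref{eq:uPw}, as $r\to\infty$,
\[
\int_0^\infty x_1e^{-x_1s-x_2rw(s/r)}\,ds=u(rx)\to g([x]).
\]
By Lemma~\ref{lem:helly}, $rw(s/r)$ converges in $[0,\infty]$ for some $s$. That is, $w(s)/s$ has a limit $\kappa\in[0,\infty]$ as $s\to0$. Then $g([x])=x_1/(x_1+\kappa x_2)$ on $\SP^\circ$. Since $g$ is continuous and nonconstant, $0<\kappa<\infty$. Thus $(\lambda_1,\lambda_2)$ is a $(1,\kappa)$-curve.

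\medskip
(iii) \emph{Any number of colors.} Write $i\sim j$ if the pair $(\mu_i,\mu_j)$ has a $\rho$-curve for some $\rho\in(0,\infty)^2$. Two curves that share a color can be shifted in time so that their components of that color coincide. Hence $\sim$ is an equivalence relation.

Let $g\in\A$ be nonconstant. By (i), it is not constant on the vertices. The restriction of $u_g$ to the quadrant spanned by $e_i$ and $e_j$ solves the two-color problem, so (ii) gives $i\sim j$ whenever $g(e_i)\ne g(e_j)$. If $g(e_i)=g(e_j)$, choose $l$ with $g(e_l)\ne g(e_i)$; then $i\sim l\sim j$. So $1\sim i$ for all $i$. Shifting the corresponding curves to have the same first component, we obtain a $\rho$-curve for $\mu$. By Lemma~\ref{lem:curve}, $\mu\in\Par_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu\in\Par_1$, then $\A=C(\Delta)$ by Proposition~\ref{prop:all}. If $\mu\in\Par_\infty$, then $\A$ is the span of $g_1^\rho,\dots,g_d^\rho$ by Propositions~\ref{prop:explicit} and~\ref{prop:infinite}. In all other cases $\A$ consists of the constants, by Propositions~\ref{prop:finite}--\ref{prop:infinite}. In each case every $u_g$ is continuous, and \eqref{eq:rep} gives $u_g=g(e_i)$ on the $i$-th axis. Lemma~\ref{lem:reduction} now yields all the assertions.
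\end{proof}

\subsection{The canonical solution and its dependence on the parameters}

Let $\mu\in\Par_1$ have common mean $m$. Put
\[
H_i=mF_i,\qquad\gamma_i=D_i(0),\qquad\Lambda_i(\theta)=H_i^{-1}(\log\theta+\gamma_i).
\]
By Lemma~\ref{lem:grey}, $\Lambda_i(e^{-mt})Y_i(t)\to W_i$ almost surely, where the $W_i$ are independent and
\begin{equation}\label{eq:W}
\bE_xe^{-\theta W_i}=e^{-x_i\Lambda_i(\theta)} .
\end{equation}
As $\theta\to0$ we have $H_i(\Lambda_i(\theta))-H_i(\Lambda_1(\theta))=\gamma_i-D_i(\Lambda_1(\theta))\to0$. So $\Lambda_i(\theta)/\Lambda_1(\theta)\to1$ by \eqref{eq:ratio}. Hence $Z_n\to[W]$ almost surely, and \eqref{eq:rep} shows that
\begin{equation}\label{eq:omega}
\omega_\mu(x)\text{ is the distribution of }[W]
\end{equation}
and that \eqref{eq:mixture} holds. When the $k\log k$ moments are finite, this is the description of the limit composition given in \cite{Ath69,ZHCC}.

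\begin{proof}[Proof of Corollary~\ref{cor:urn}]
If $\mu\in\Par_1$, then $Z_n\to[W]\in\Delta^\circ$ almost surely. Conversely, suppose that $Z_n$ converges to a point of $\Delta^\circ$ with positive probability. Then no color is explosive, and by Lemma~\ref{lem:spread} all means are finite. By Lemma~\ref{lem:grey}, each $F_i^{-1}(-t)Y_i(t)$ has a positive finite limit almost surely. So the deterministic ratios $F_i^{-1}(-t)/F_j^{-1}(-t)$ have positive finite limits, and $(F_i^{-1})_i$ is a $\rho$-curve for some $\rho$. Lemmas~\ref{lem:curve} and~\ref{lem:moment} give $\mu\in\Par_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We have
\[
\frac1{H_i'(s)}=\frac{\psi_i(s)}m=\int\frac{1-e^{-sk}}k\,\hat\mu_i(dk),
\]
and the derivative of this function is the Laplace transform of $\hat\mu_i$. Both $H_i$ and $\psi_i/m$ are concave, and pointwise convergence of differentiable concave functions to a differentiable limit implies convergence of the derivatives. Therefore
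\begin{equation}\label{eq:Hconv}
\hat\mu_i^n\to\hat\mu_i\text{ weakly}\quad\Longleftrightarrow\quad H_i^n\to H_i\text{ pointwise}.
\end{equation}
Recall also that, for increasing bijections between fixed open intervals, pointwise convergence to such a bijection is locally uniform and passes to inverses and compositions.

\medskip\noindent\emph{Proof of part 1.} Under the stated conditions, $\Lambda_i^n\to\Lambda_i$. By \eqref{eq:W} and \eqref{eq:omega},
\begin{equation}\label{eq:local}
\omega_{\mu^n}(x^n)\to\omega_\mu(x)\quad\text{whenever }x^n\to x\in\SP .
\end{equation}

Conversely, suppose that $\omega_{\mu^n}\to\omega_\mu$ pointwise. Fix $i\ne1$ and $a>0$, and start from $x=x_1e_1+e_i$ with $x_1>0$. The computation with exponential variables in Proposition~\ref{prop:infinite} gives
\[
\bE_x\frac{W_1}{W_1+aW_i}=\int_0^\infty x_1e^{-x_1s-w_a(s)}\,ds,
\]
where now
\[
w_a(s)=\Lambda_i(a\Lambda_1^{-1}(s))=H_i^{-1}(H_1(s)+\gamma_i+\log a).
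\]
The function $z_1/(z_1+az_i)$ is continuous on the edge joining $e_1$ to $e_i$, and this edge carries $\omega_{\mu^n}(x)$ and $\omega_\mu(x)$. By Lemma~\ref{lem:helly}, $w_a^n\to w_a$ pointwise. Since $H_1(1)=H_i(1)=0$,
\[
H_i^{-1}(\log a)=w_a(w_1^{-1}(1)),\quad H_1^{-1}(\log a)=w_1^{-1}(w_a(1)),\quad\gamma_i=H_i(w_1(1)).
\]
Hence $H_i^n\to H_i$, $H_1^n\to H_1$ and $\gamma_i^n\to\gamma_i$. Now apply \eqref{eq:Hconv}.

\medskip\noindent\emph{Proof of part 2.} We may assume the conditions of part 1. Then $D_i^n\to D_i$ at $0$, and uniformly on compact subsets of $(0,1]$.

Suppose that, along a subsequence, $s_n=1/|x^n|\to0$, $[x^n]\to z$, and $D_i^n(s_n)-\gamma_i^n\to\beta_i\in\R$ for every $i$. We claim that along this subsequence
\begin{equation}\label{eq:atinfinity}
\omega_{\mu^n}(x^n)\to\delta_{[e^{-\beta}z]} .
\end{equation}
The functions $m^nq_i^n\ge1$ are nondecreasing and converge pointwise to $mq_i$, which tends to $1$ at $0$. So $m^nq_i^n(as_n)\to1$ for every $a>0$, and \eqref{eq:Fq} gives $H_i^n(as_n)-H_i^n(s_n)\to\log a$. With $\theta_n=\exp H_1^n(s_n)$ we also have
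\[
H_i^n(\Lambda_i^n(a\theta_n))-H_i^n(s_n)=\log a+\gamma_i^n-D_i^n(s_n)\to\log a-\beta_i .
\]
By monotonicity, $\Lambda_i^n(a\theta_n)/s_n\to ae^{-\beta_i}$. So \eqref{eq:W} shows that $\theta_nW^n\to e^{-\beta}z$ in probability, which proves \eqref{eq:atinfinity}. Note that $\omega_\mu(x^n)\to\delta_z$ by \eqref{eq:BC}.

Assume that $D_i^n\to D_i$ uniformly for all $i$. Then the hypothesis on $D_i^n(s_n)$ holds with $\beta=0$ whenever $s_n\to0$. Every sequence in $\{|x|\ge\epsilon\}$ has a subsequence to which \eqref{eq:local} or \eqref{eq:atinfinity} applies. Uniform convergence of $\omega_{\mu^n}$ on this set follows.

Assume instead that some $D_i^n$ does not converge uniformly. Then there are $\eta>0$ and, along a subsequence, points $s_n\to0$ with $\max_i|D_i^n(s_n)-\gamma_i^n|\ge\eta$. By continuity we can decrease $s_n$ so that equality holds. A further subsequence gives a limit $\beta\ne0$ with $\beta_1=0$. Take $x^n=z/s_n$ with $z\in\Delta^\circ$. Since $[e^{-\beta}z]\ne z$, \eqref{eq:atinfinity} shows that $\omega_{\mu^n}$ does not converge uniformly on $\{|x|\ge1\}$.

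The last assertion follows from \eqref{eq:mixture}, because $\xi\mapsto\int\varphi\,d\xi$ is continuous on the compact space $\calP(\Delta)$, hence uniformly continuous.
\end{proof}

\begin{remark}
Theorem~\ref{thm:param} contains \cite[Theorem~2.2]{AMS12}. More generally, suppose that $\mu_i^n\to\mu_i$ weakly and that $k\log^+k$ is uniformly integrable under the $\mu_i^n$. Then $m^n\to m$ and $\hat\mu_i^n\to\hat\mu_i$. By \eqref{eq:h} and the bound $h(v)\le v/(1+v)$, for $s\le1$,
\[
0\le\int_0^s(m^nq_i^n(r)-1)\,\frac{dr}r\le q_i^n(1)\int k\log(1+sk)\,\mu_i^n(dk).
\]
The right side tends to $0$ with $s$, uniformly in $n$. So the $D_i^n$ are equicontinuous at $0$, and they converge uniformly on $[0,1]$.
\end{remark}

\section{Diffuse solutions and densities}\label{sec:diffuse}

For two colors with bounded reinforcements, the absence of atoms in the canonical solution was proved in \cite{AMS09}, where the question of absolute continuity is raised. Absolute continuity of branching and urn limits is known in many settings; see \cite{Ath71,RSZ,Jan}. Here we also need the density to be positive. We obtain both facts from the classical decomposition at the first branching event.

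\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
\emph{Proof of part 1.} Fix a color and drop its index. For $y>0$ let $W(y)$ have Laplace transform $e^{-y\Lambda}$. Let $V$ be distributed as $\log W(y+R)$, where $R$ is first drawn from the reinforcement distribution. Let $E$ be an independent standard exponential. Since $\frac{d}{ds}\Lambda(\theta e^{-ms})=-\psi(\Lambda(\theta e^{-ms}))$,
\begin{align*}
\bE\exp(-\theta e^{V-mE/y})&=\int_0^\infty ye^{-ys-y\Lambda(\theta e^{-ms})}\big(1-\psi(\Lambda(\theta e^{-ms}))\big)\,ds\\
&=-\int_0^\infty\frac{d}{ds}\,e^{-ys-y\Lambda(\theta e^{-ms})}\,ds=e^{-y\Lambda(\theta)} .
\end{align*}
So $\log W(y)$ is distributed as $V-mE/y$, and it has the bounded density
\[
f(s)=\frac ym\,\bE\big[e^{-y(V-s)/m};\,V>s\big].
\]
This holds for every $y>0$. Hence $V$ has no atoms, and $f$ is continuous.

Next, $W(y)$ is unbounded. Indeed, it is distributed as a sum of $n$ independent copies of $W(y/n)$. If $W(y)\le C$, then $W(y/n)\le C/n$, so the variance of $W(y)$ is at most $C^2/n$ for every $n$. This is impossible for a variable with a density. Hence $V$ is unbounded above, and $f>0$ everywhere.

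Let $f_i$ be the density of $\log W_i$. The vector $(\log(W_i/W_d))_{i<d}$ has density
\[
(b_1,\dots,b_{d-1})\mapsto\int_\R f_d(s)\prod_{i<d}f_i(s+b_i)\,ds,
\]
which is continuous and positive. Since $[W]$ is the image of this vector under a diffeomorphism from $\R^{d-1}$ onto $\Delta^\circ$, the assertion follows from \eqref{eq:omega}.

\medskip\noindent\emph{Proof of part 2.} Let $\mu\in\Par_1$ and let $B\subseteq K$ be Borel. By \eqref{eq:mixture} and part 1, $\G(x)(B)=0$ if and only if $\varphi(z)(B)=0$ for almost every $z$, that is, if and only if $\Phi(B)=0$. If $\mu\in\Par_\infty$, then $\G(x)=\sum_ip_i(x)\varphi(e_i)$ and $\Phi$ are both combinations of $\varphi(e_1),\dots,\varphi(e_d)$ with strictly positive coefficients. In the remaining case $\varphi$ is constant and $\G(x)=\Phi$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Equal reinforcement distributions}

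If $\mu_1=\dots=\mu_d$, the problem is well-posed exactly when the mean is finite. If the mean is infinite, $\mu$ is balanced by $(1,\dots,1)$ and the solvable data are the affine ones. For the P\'olya urn, $\mu_i=\delta_1$, one finds $\Lambda_i(\theta)=\log(1+(e-1)\theta)$. The $W_i$ are then Gamma variables, and \eqref{eq:omega} gives the Dirichlet family.

\subsection{Heavy tails}

Suppose that the means are equal and that $\mu_i((k,\infty))=c_i/(k\log^2k)$ for large $k$, with $c_i>0$. The means are finite, and
\[
\int k\log(k\wedge T)\,\mu_i(dk)\sim c_i\log\log T .
\]
If the $c_i$ coincide, the distributions agree outside a bounded set. Then \eqref{eq:logmoment} holds and every datum is solvable, although all the $k\log k$ moments are infinite. If the $c_i$ do not all coincide, only constant data are solvable.

Suppose instead that $\mu_i((k,\infty))\sim c_ik^{-\alpha}$ with $0<\alpha<1$. Then $\psi_i(s)\sim\Gamma(1-\alpha)c_is^\alpha$, so $q_i(s)$ has order $s^{1-\alpha}$ and
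\[
F_i(s)-F_i(0)\sim\frac{s^{1-\alpha}}{\Gamma(2-\alpha)\,c_i}.
\]
Thus $\mu\in\Par_\infty$, with weights $\rho_i=c_i^{1/(1-\alpha)}$.

\subsection{A discontinuity in the parameters}

Without a common bound on the supports, Wasserstein convergence of the parameters does not imply convergence of the solutions. For $n\ge3$ let $\epsilon_n=1/\log n$ and
\[
\mu_1^n=\delta_1,\qquad\mu_2^n=\epsilon_n(1-1/n)\,\delta_0+(1-\epsilon_n)\,\delta_1+(\epsilon_n/n)\,\delta_n .
\]
Both distributions have mean $1$, and $d_W(\mu_2^n,\delta_1)\le2\epsilon_n\to0$. However, $q_i^n\ge1$, so \eqref{eq:abel} and \eqref{eq:h} give
\[
-D_2^n(0)\ge\epsilon_n\int_0^1(h(nr)-h(r))\,\frac{dr}r=\epsilon_n\int_1^nh(v)\,\frac{dv}v\ge h(1)=\frac1e .
\]
By Theorem~\ref{thm:param}, the canonical solutions do not converge pointwise to the Beta family.

\appendix
\section{Auxiliary results}

The first two lemmas are analytic. The other three concern the processes $Y_i$ of Section~\ref{sec:solution}.

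\begin{lemma}\label{lem:moment}
If all means are finite, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu\in\Par_1$;
\item[(b)] every difference $F_i-F_j$ has a finite limit at $0$;
\item[(c)] $\mu$ is balanced by some $\rho$;
\item[(d)] $\mu$ is balanced by every $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q_i(0+)>0$, the error term in \eqref{eq:balance} is simply $o(1)$. Moreover $F_i(\rho_is)-F_i(s)$ converges, by \eqref{eq:ratio}. So (b), (c) and (d) are equivalent.

As $F_i(s)\sim(\log s)/m_i$, both (a) and (b) imply that the means have a common value $m$, which we now assume. We have
\begin{equation}\label{eq:abel}
F_j(s)-F_i(s)=\int_s^1q_i(r)q_j(r)\Big(\frac1{q_j(r)}-\frac1{q_i(r)}\Big)\frac{dr}r .
\end{equation}
Both $q_iq_j$ and its reciprocal are monotone and bounded on $(0,1]$. By Abel's test, \eqref{eq:abel} converges as $s\to0$ if and only if $\int_s^1(1/q_j-1/q_i)\,dr/r$ does. Now
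\begin{equation}\label{eq:h}
m-\frac1{q_i(r)}=\int k\,h(rk)\,\mu_i(dk),\qquad h(v)=1-\frac{1-e^{-v}}v .
\end{equation}
The function $h$ is increasing, and $h_0(v)=h(v)-1_{\{v>1\}}$ is integrable on $(0,\infty)$ with respect to $dv/v$. For $s\le1$, Fubini's theorem gives
\[
\int_s^1\Big(m-\frac1{q_i(r)}\Big)\frac{dr}r=\int k\log^+\!\Big(k\wedge\frac1s\Big)\mu_i(dk)+\int k\int_{sk}^kh_0(v)\,\frac{dv}v\,\mu_i(dk).
\]
The last term has a finite limit as $s\to0$, by dominated convergence. Replacing $\log^+$ by $\log$ changes the first term by a finite constant. Subtracting the identities for $i$ and $j$ shows that (a) and (b) are equivalent.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $w_t:(0,\infty)\to(0,\infty)$ be nondecreasing functions, indexed by real or integer $t$. Suppose that $\int_0^\infty e^{-ys-w_t(s)}ds$ converges as $t\to\infty$, for every $y>0$. Then $w_t(s)$ converges in $[0,\infty]$ for all but countably many $s$. If the limit of the integrals is $\int_0^\infty e^{-ys-w(s)}ds$ with $w$ continuous and nondecreasing, then $w_t\to w$ pointwise.
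\end{lemma}

\begin{proof}
By Helly's theorem, every sequence of the functions $e^{-w_t}$ with $t\to\infty$ has a pointwise convergent subsequence. By dominated convergence, all the limits have the same Laplace transform, so they agree almost everywhere. Being monotone, they agree at every continuity point of any one of them. In the second case they all equal $e^{-w}$.
\end{proof}

The next two lemmas are standard for continuous-state branching processes; see \cite{Grey}. We include the short proofs. By convention $Y_i(t)=\infty$ for $t\ge\zeta_i$.

\begin{lemma}\label{lem:laplace}
Formula \eqref{eq:laplace} holds. If $F_i(0)=-\infty$, then $\zeta_i=\infty$ almost surely. Otherwise, for $t>0$,
\[
\PP_x(\zeta_i>t)=\exp\big(-x_iF_i^{-1}(F_i(0)+t)\big).
\]
\end{lemma}

\begin{proof}
The generator of $Y_i$ sends $e^{-\theta y}$ to $-y\psi_i(\theta)e^{-\theta y}$, and $\partial_tv_{i,t}=\psi_i(v_{i,t})$. So the process $\exp(-v_{i,t-s}(\theta)Y_i(s))$, $0\le s\le t$, stopped at the $n$-th event, is a bounded martingale. If $x_i>0$, then $Y_i(s)\to\infty$ as $s\uparrow\zeta_i$. Letting $n\to\infty$ gives \eqref{eq:laplace}. Letting $\theta\to0$ gives the remaining assertions.
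\end{proof}

\begin{lemma}\label{lem:grey}
Let $m_i<\infty$, $\gamma\in\R$ and $\Lambda(\theta)=F_i^{-1}((\log\theta+\gamma)/m_i)$. Then $\Lambda(e^{-m_it})Y_i(t)$ converges almost surely to a finite variable $W_i$ with Laplace transform $e^{-x_i\Lambda}$. If $x_i>0$, then $W_i>0$ almost surely.
\end{lemma}

\begin{proof}
We have $v_{i,t}(\Lambda(\theta e^{-m_it}))=\Lambda(\theta)$. Hence $\exp(-\Lambda(\theta e^{-m_it})Y_i(t))$ is a bounded martingale for each $\theta>0$. The case $\theta=1$ gives a limit $W_i\in[0,\infty]$. By \eqref{eq:ratio}, $\Lambda(\theta e^{-m_it})/\Lambda(e^{-m_it})\to\theta$, so $\bE_xe^{-\theta W_i}=e^{-x_i\Lambda(\theta)}$. Finally, $\Lambda(0+)=0$ and $\Lambda(\infty)=\infty$.
\end{proof}

The last lemma is a weak form, for two different mechanisms, of the domination phenomenon studied in \cite{DL,FM}.

\begin{lemma}\label{lem:spread}
Let $i\ne j$ be non-explosive colors, with $x_i,x_j>0$ and $m_i=\infty$. Then $|\log(Y_i(t)/Y_j(t))|\to\infty$ in probability as $t\to\infty$. If $m_j<\infty$, then $Y_j(t)/Y_i(t)\to0$ in probability.
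\end{lemma}

\begin{proof}
Fix $M>1$ and let $c=\min\{e^{-y}-e^{-2y}:1/M\le y\le1\}>0$. For $a>0$ put $\theta=1/(Ma)$. Using \eqref{eq:laplace}, then $F_i'\ge1$, and then \eqref{eq:Fq}, we get
\begin{align*}
c\,\PP_x(a\le Y_i(t)\le Ma)&\le e^{-x_iv_{i,t}(\theta)}-e^{-x_iv_{i,t}(2\theta)}\le x_i\big(v_{i,t}(2\theta)-v_{i,t}(\theta)\big)\\
&\le x_i\big(F_i(2\theta)-F_i(\theta)\big)\le x_iq_i(2\theta).
\end{align*}
The bound does not depend on $t$, and it tends to $0$ as $a\to\infty$ because $q_i(0+)=0$. Since also $Y_i(t)\to\infty$ almost surely,
\[
\sup_{a>0}\PP_x(a\le Y_i(t)\le Ma)\to0\qquad\text{as }t\to\infty .
\]
Conditioning on the independent variable $Y_j(t)$ gives the first assertion.

For the second, take $C>m_j$. Since $\psi_j(s)\le m_js$, we have $v_{j,t}(e^{-Ct})\le e^{(m_j-C)t}\to0$. Since $F_i(s)=o(|\log s|)$ as $s\to0$, we have $F_i(e^{-Ct})+t\to\infty$, so $v_{i,t}(e^{-Ct})\to\infty$. By \eqref{eq:laplace}, $e^{-Ct}Y_j(t)\to0$ and $e^{-Ct}Y_i(t)\to\infty$ in probability.
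\end{proof}

\end{document}
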